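\documentclass{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{mathrsfs}
\usepackage{dsfont}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\applied}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathds{R}}
\newcommand{\one}{\mathds{1}}
\DeclareMathOperator{\supp}{supp}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cT}{\mathscr{T}}

\begin{document}

\title[The Tauberian Theorem for Strong Feller Semigroups]
{An Elementary Proof of the Tauberian Theorem\\for Strong Feller Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

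\begin{abstract}
We give a short and self-contained proof of Gerlach's theorem that, for a
stochastically continuous and eventually strong Feller Markov semigroup on a
Polish space, weak ergodicity implies convergence of every orbit in total
variation.
\end{abstract}

\maketitle

\section{Introduction}

If the distribution of a Markov process converges as time tends to infinity,
then so do its time averages. Rotation on a circle shows that the converse fails
in general. Gerlach \cite[Thm 3.6]{gerlach} proved that it holds, with
convergence in total variation, if the transition semigroup is stochastically
continuous and contains a strong Feller operator. Unlike Doob's theorem
\cite{doob}, for which see also \cite{gerlach-nittka} and
\cite{kulik-scheutzow}, this result requires no irreducibility.

The original proof rests on Banach lattice theory. It passes from strong Feller
to ultra Feller operators, applies Bukhvalov's characterization of kernel
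operators, decomposes the semigroup into irreducible parts and treats each part
with a convergence theorem of Greiner \cite{greiner}, which comes from a
zero-two law. Kunze \cite{kunze} weakened the continuity assumption within the
same scheme. Later, Gerlach and Gl\"uck gave a short proof of Greiner's theorem
\cite{gg17} and generalized it widely \cite{gg19}; see also \cite{glueck-haase}.
They use the Jacobs--de Leeuw--Glicksberg decomposition and show that its
reversible part is an atomic lattice on which the semigroup acts trivially.
From \cite{gg19}, Gerlach, Gl\"uck and Kunze \cite{ggk} derived Tauberian
theorems by means of the AM-compactness of integral operators, a quotient
lattice and an invariant mean. This is the most economical earlier approach
known to us. It also covers bounded positive semigroups without any time
regularity, which we do not consider.

In this note we prove Gerlach's theorem under its original hypotheses, using
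only basic measure theory and the weak$^*$ compactness of the unit ball of
$L^\infty$. The structure theory is replaced by the following observation,
Lemma \ref{lem:rigid}. Let $\pi$ be an invariant probability measure and suppose
that the $L^2(\pi)$-norm is constant along the orbit of a bounded continuous
function $h$. Then $h$ has zero variance under the transition probabilities, so
each of its expected values is a value that $h$ takes with positive
$\pi$-probability. There are only countably many such values. Since the expected
values depend continuously on time, they cannot move.

The ideas surrounding this observation are known. The plan of combining
compactness of orbits with triviality of the motion on their limit sets is that
of \cite{gg17}, and the conflict between a countable structure and continuous
time is exploited there and in \cite{davies}. Functions whose orbits have
constant $L^2$-norm are a classical tool for Markov operators, see
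\cite{foguel}, and we obtain them by the usual limit set argument for
contraction semigroups, cf.\ \cite{dafermos-slemrod}. The compactness argument
in Lemma \ref{lem:compact} is the first half of the standard proof that a
product of two strong Feller operators is ultra Feller \cite[\S 1.5]{revuz}.
Testing the time averages against the support of their limit is an idea from
\cite[Prop 3.1]{gerlach}. No result of these works is assumed below.

\medskip
Section \ref{sec:functions} establishes convergence of the adjoint semigroup in
$L^2(\pi)$. In Section \ref{sec:main} we deduce the Tauberian theorem,
Theorem \ref{thm:tauberian}, by duality. We close with a direct proof of the
characterization of stability in \cite[Cor 3.7]{gerlach}.

\section{Strong Feller semigroups and invariant measures}
\label{sec:functions}

Let $\Omega$ be a non-empty Polish space. We write $B_b(\Omega)$ for the bounded
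real Borel functions on $\Omega$, $C_b(\Omega)$ for the continuous ones among
them, and
\[ U := \{ f\in B_b(\Omega) : \lvert f\rvert \leq \one \}. \]
The finite signed Borel measures form a Banach space $\cM(\Omega)$ under the
total variation norm $\norm{\mu} = \sup_{f\in U} \lvert\applied{\mu}{f}\rvert$,
where $\applied{\mu}{f} := \int f\,\dx\mu$.

\begin{defn}
Let $\cT=(T(t))_{t\geq 0}$ be a semigroup of operators on $\cM(\Omega)$ with
$T(0)=I$. We call $\cT$ \emph{Markovian} if there are probability kernels $k_t$
such that $(T(t)\mu)(A) = \int k_t(x,A)\,\dx\mu(x)$ for all
$\mu\in\cM(\Omega)$ and all Borel sets $A$. Its adjoint semigroup on
$B_b(\Omega)$ is then given by
\[ (T'(t)f)(x) := \int_\Omega f(y)\,k_t(x,\dx y) = \applied{T(t)\delta_x}{f}. \]
The operator $T(t)$ is \emph{strong Feller} if
$T'(t)B_b(\Omega)\subset C_b(\Omega)$. The semigroup is \emph{stochastically
continuous} if all functions $t\mapsto\applied{T(t)\mu}{f}$ with
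$\mu\in\cM(\Omega)$ and $f\in C_b(\Omega)$ are continuous.
\end{defn}

For the rest of the article, $\cT$ is a stochastically continuous Markovian
semigroup and $T(t_0)$ is strong Feller for some $t_0>0$. As
$T'(t)=T'(t_0)T'(t-t_0)$, the operator $T(t)$ is strong Feller for every
$t\geq t_0$. A measure is \emph{invariant} if it belongs to $\fix(\cT)$, the
space of common fixed points of the operators $T(t)$.

In this section we fix an invariant probability measure $\pi$, put
$S:=\supp\pi$ and write $\norm{\,\cdot\,}_2$ for the norm of $L^2(\pi)$. Recall
that $\pi(S)=1$ and that a non-negative continuous function with $\pi$-integral
zero vanishes on $S$. For $f\in B_b(\Omega)$ and $t\geq 0$ let
\[ V_tf := T'(t)(f^2) - (T'(t)f)^2. \]
Thus $(V_tf)(x)$ is the variance of $f$ under $k_t(x,\cdot)$, and the invariance
of $\pi$ gives
\begin{equation}\label{eq:variance}
0\leq \applied{\pi}{V_tf} = \norm{f}_2^2 - \norm{T'(t)f}_2^2 .
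\end{equation}
In particular, every $T'(t)$ is a contraction with respect to
$\norm{\,\cdot\,}_2$.

\begin{lemma}\label{lem:compact}
The following assertions hold.
\begin{enumerate}[\upshape (a)]
\item $k_t(x,\cdot)\ll\pi$ for all $x\in S$ and $t\geq t_0$.
\item The set $K:=T'(t_0)U \subset U\cap C_b(\Omega)$ is compact in $L^2(\pi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $\pi(N)=0$, then $k_t(\cdot,N)=T'(t)\one_N$ is continuous, non-negative
and has integral $\pi(N)=0$. Hence it vanishes on $S$.

(b) Since $L^1(\pi)$ is separable, every sequence in $U$ has a subsequence
$(f_n)$ that converges weak$^*$ in $L^\infty(\pi)$ to some $f\in U$. For
$x\in S$ the measure $k_{t_0}(x,\cdot)$ has a density in $L^1(\pi)$ by (a), so
$(T'(t_0)f_n)(x)\to (T'(t_0)f)(x)$. By dominated convergence,
$T'(t_0)f_n\to T'(t_0)f$ in $L^2(\pi)$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:rigid}
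Let $h\in C_b(\Omega)$ satisfy $\norm{T'(t)h}_2=\norm{h}_2$ for all $t\geq t_0$.
Then $T'(t)h=T'(t_0)h$ on $S$ for all $t\geq t_0$.
\end{lemma}
\begin{proof}
Let $x\in S$ and $t\geq t_0$. The function $V_th$ is continuous and
non-negative, and its integral is zero by \eqref{eq:variance}. Hence
$(V_th)(x)=0$. This means that $k_t(x,\{h=c\})=1$ for $c:=(T'(t)h)(x)$, and
Lemma \ref{lem:compact}(a) yields $\pi(\{h=c\})>0$.

Thus $t\mapsto (T'(t)h)(x)$ maps the interval $[t_0,\infty)$ into the at most
countable set $\{c\in\R : \pi(\{h=c\})>0\}$. This map is continuous because
$\cT$ is stochastically continuous. By the intermediate value theorem it is
constant.
\end{proof}

\begin{prop}\label{prop:L2}
We have
\[ d(s,t) := \sup_{f\in U}\,\norm{T'(t)f-T'(s)f}_2 \to 0
\qquad (s,t\to\infty). \]
\end{prop}
\begin{proof}
Let $f\in U$. Since $T'(t)f\in K$ for all $t\geq t_0$, there are $s_n\to\infty$
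and $h\in K$ such that $\norm{T'(s_n)f-h}_2\to 0$. The function
$s\mapsto\norm{T'(s)f}_2$ is non-increasing, so
\[ \norm{T'(t)h}_2 = \lim_{n\to\infty}\norm{T'(t+s_n)f}_2
= \inf_{s\geq 0}\,\norm{T'(s)f}_2 \]
does not depend on $t\geq 0$. Hence Lemma \ref{lem:rigid} applies to $h$, and
for $t\geq s_n+t_0$ we get
\[ \norm{T'(t)f-T'(t_0)h}_2 = \norm{T'(t-s_n)(T'(s_n)f-h)}_2
\leq \norm{T'(s_n)f-h}_2 . \]
Therefore $T'(t)f$ converges in $L^2(\pi)$ as $t\to\infty$, for each $f\in U$.

To obtain uniformity in $f$, let $\eps>0$ and choose a finite $\eps$-net
$g_1,\dots,g_m\in K\subset U$ of the compact set $K=T'(t_0)U$. For
$s,t\geq t_0$, contractivity gives
\[ d(s,t) \leq 2\eps + \max_{1\leq j\leq m}
\norm{T'(t-t_0)g_j-T'(s-t_0)g_j}_2 , \]
and the maximum tends to $0$ as $s,t\to\infty$ by the first part.
\end{proof}

\section{From ergodicity to stability}
\label{sec:main}

By duality, Proposition \ref{prop:L2} yields convergence of every orbit that
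carries almost all of its mass into the support of an invariant measure.

\begin{prop}\label{prop:support}
Let $\mu$ and $\pi$ be probability measures, where $\pi$ is invariant and has
support $S$. If $\sup_{r\geq 0}\,(T(r)\mu)(S)=1$, then $T(t)\mu$ converges in
norm as $t\to\infty$.
\end{prop}
\begin{proof}
Let $\eps>0$. Choose $r\geq 0$ with $(T(r)\mu)(\Omega\setminus S)<\eps$ and let
$\nu:=(T(r)\mu)(\,\cdot\,\cap S)$. By Lemma \ref{lem:compact}(a), the measure
$T(t_0)\nu$ has a density with respect to $\pi$. Truncating this density, we
find $g\in B_b(\Omega)$ with $\norm{T(t_0)\nu-g\pi}<\eps$, and thus
\[ \norm{T(r+t_0)\mu-g\pi}<2\eps . \]
The Cauchy--Schwarz inequality and Proposition \ref{prop:L2} show that
\[ \norm{(T(t)-T(s))(g\pi)}
= \sup_{f\in U}\,\Bigl\lvert \int_\Omega g\,(T'(t)f-T'(s)f)\,\dx\pi\Bigr\rvert
\leq \norm{g}_2\, d(s,t) \to 0 \]
as $s,t\to\infty$. Since every $T(t)$ is a contraction on $\cM(\Omega)$, it
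follows that
\[ \limsup_{s,t\to\infty}\,\norm{T(t)\mu-T(s)\mu}\leq 4\eps . \]
As $\eps$ was arbitrary and $\cM(\Omega)$ is complete, $T(t)\mu$ converges.
\end{proof}

For $\mu\in\cM(\Omega)$ and $t>0$, the Ces\`aro average $A_t\mu\in\cM(\Omega)$
is defined by
\[ \applied{A_t\mu}{f} = \frac1t\int_0^t \applied{T(r)\mu}{f}\,\dx r
\qquad (f\in B_b(\Omega)). \]
Here the integrand is measurable by the monotone class theorem, and $A_t\mu$ is
countably additive by dominated convergence. Replacing $f$ with $T'(s)f$ shifts
the interval of integration by $s$, whence
\begin{equation}\label{eq:shift}
\lvert\applied{A_t\mu}{T'(s)f-f}\rvert
\leq \frac{2s}{t}\,\norm{\mu}\,\norm{f}_\infty \qquad (s\geq 0).
\end{equation}
Following \cite{gerlach}, we say that $\cT$ is \emph{$B_b$-ergodic} if, for each
$\mu\in\cM(\Omega)$, the averages $A_t\mu$ have a
$\sigma(\cM(\Omega),B_b(\Omega))$-limit as $t\to\infty$. It is \emph{weakly
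ergodic} if the same holds for $\sigma(\cM(\Omega),C_b(\Omega))$.

We can now prove \cite[Thm 3.6]{gerlach}.

\begin{thm}[Gerlach]\label{thm:tauberian}
Let $\cT$ be a stochastically continuous Markovian semigroup that contains a
strong Feller operator $T(t_0)$, $t_0>0$, and is $B_b$-ergodic. Then, for every
$\mu\in\cM(\Omega)$, the measures $T(t)\mu$ converge in total variation as
$t\to\infty$.
\end{thm}
\begin{proof}
By linearity we may assume that $\mu$ is a probability measure. Then the
$\sigma(\cM(\Omega),B_b(\Omega))$-limit $\pi$ of $A_t\mu$ is a probability
measure, and it is invariant by \eqref{eq:shift}. For $S:=\supp\pi$ we have
\[ \lim_{t\to\infty}\frac1t\int_0^t (T(r)\mu)(S)\,\dx r = \pi(S)=1 . \]
Hence $\sup_{r\geq 0}\,(T(r)\mu)(S)=1$, and Proposition \ref{prop:support}
applies.
\end{proof}

The limit of an orbit is invariant by the semigroup law, so
$\mu\mapsto\lim_{t\to\infty}T(t)\mu$ is a projection onto $\fix(\cT)$.

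In \cite[Cor 3.7]{gerlach} the theorem is combined with the mean ergodic theorem
of \cite{gerlach-kunze} to characterize stability. Proposition
\ref{prop:support} lets us do without the latter as well. Let $\fix(\cT')$ be
the space of all $f\in C_b(\Omega)$ that are fixed by every $T'(t)$.

\begin{cor}
Under the standing assumptions on $\cT$, each of the following conditions
implies the others.
\begin{enumerate}[\upshape (i)]
\item For every non-zero $f\in\fix(\cT')$ there is $\rho\in\fix(\cT)$ with
$\applied{\rho}{f}\neq 0$.
\item $\cT$ is weakly ergodic.
\item $\cT$ is $B_b$-ergodic.
\item Every orbit of $\cT$ converges in total variation.
\end{enumerate}
\end{cor}
\begin{proof}
Clearly (iv) implies (ii). Assume (ii) and let $\tilde\mu$ be the weak limit of
$A_t\mu$. For $f\in B_b(\Omega)$ the function $T'(t_0)f$ is continuous, so
\eqref{eq:shift} gives
\[ \lim_{t\to\infty}\applied{A_t\mu}{f}
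= \lim_{t\to\infty}\applied{A_t\mu}{T'(t_0)f} = \applied{T(t_0)\tilde\mu}{f}. \]
This is (iii), which implies (iv) by Theorem \ref{thm:tauberian}. If (iv) holds
and $f\in\fix(\cT')$ satisfies $f(x)\neq 0$, then
$\rho:=\lim_{t\to\infty}T(t)\delta_x$ is invariant and $\applied{\rho}{f}=f(x)$.
So (iv) implies (i).

Finally, assume (i). If $\rho$ is invariant, then so is $\lvert\rho\rvert$,
because $\lvert\rho\rvert\leq T(t)\lvert\rho\rvert$ and both sides have the same
mass. Applying (i) to $f=\one$ therefore shows that an invariant probability
measure exists. Fix a countable base of $\Omega$. For each basic set that has
positive mass under some invariant probability measure, choose one such measure,
and let $\pi$ be a convex combination of the chosen measures with strictly
positive weights. Then $\pi$ is invariant. The set $N:=\Omega\setminus\supp\pi$
is a countable union of $\pi$-null basic sets, so $\lvert\rho\rvert(N)=0$ for
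all $\rho\in\fix(\cT)$.

For $t\geq t_0$, Lemma \ref{lem:compact}(a) gives $T'(t)\one_N\leq\one_N$, and
hence $T'(s+t)\one_N\leq T'(s)\one_N$ for all $s\geq 0$. Consequently,
$T'(t)\one_N$ converges pointwise to
\[ u:=\inf_{s\geq 0}T'(s)\one_N \]
as $t\to\infty$. By dominated convergence $u$ is fixed by every $T'(t)$. In
particular, $u=T'(t_0)u$ is continuous. Since $0\leq u\leq\one_N$, every
invariant measure annihilates $u$, and (i) forces $u=0$. Thus
$(T(t)\mu)(N)\to 0$ for every probability measure $\mu$, and (iv) follows from
Proposition \ref{prop:support} and linearity.
\end{proof}

\end{document}
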